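# A sharp random-walk approximation for the infinite-horizon Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We couple the periodic Lorentz gas with infinite horizon to a random walk with i.i.d. steps and explicit tails, with almost sure error $O(n^{1/3}\log^3 n)$. The exponent $1/3$ is optimal among all processes with independent increments. The Lorentz flow is approximated by a Lévy walk at the same rate. We deduce an exact integral test for Gaussian approximation, with or without the longest flights removed. It contains the almost sure invariance principle of Bálint and Terhesiu.

## 1. Introduction

### Setting

Place finitely many disjoint convex scatterers on $\mathbb R^2/\mathbb Z^2$ and lift them to the plane. Their boundaries are $C^3$, with curvature $\mathcal K>0$ and total length $\Lambda$. Let $T:M\to M$ be the collision map, with invariant probability $d\mu=(2\Lambda)^{-1}\cos\varphi\,dr\,d\varphi$. The initial point has law $\mu$.

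For $z\in M$, let $v(z)$ be the outgoing unit velocity and $\tau(z)\ge\tau_{\min}>0$ the flight length. Let $\mathrm{pr}:\mathbb R^2\to\mathbb R^d$ be the identity ($d=2$, the plane) or the first coordinate ($d=1$, the tube). Put
$$\Phi_j=\mathrm{pr}(\tau v)\circ T^j,\qquad \tau_j=\tau\circ T^j,\qquad q_n=\sum_{j<n}\Phi_j,\qquad t_n=\sum_{j<n}\tau_j,\qquad\bar\tau=\int\tau\,d\mu .$$
The displacement $Q(t)$ of the flow is the linear interpolation of $Q(t_n)=q_n$. The Birkhoff sums of the cell-change function differ from $q_n$ by $O(1)$.

A *corridor* is a maximal open strip that misses the scatterers. There are finitely many modulo $\mathbb Z^2$. Let the corridor $\mathcal C$ have unit direction $e_{\mathcal C}$ and width $w_{\mathcal C}$, and let $p_{\mathcal C}$ be the length of the primitive lattice vector parallel to it. Set
$$a_{\mathcal C}=\frac{p_{\mathcal C}w_{\mathcal C}^2}{\Lambda},\qquad u_{\mathcal C}=\mathrm{pr}\,e_{\mathcal C},\qquad \Sigma=\sum_{\mathcal C}a_{\mathcal C}\,u_{\mathcal C}u_{\mathcal C}^{\top}.$$
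**We assume that $\Sigma$ is positive definite.** This is the nondegeneracy assumption of [SV, BT].

### Previous results

Szász and Varjú [SV] proved the central limit theorem with normalisation $\sqrt{n\log n}$ predicted by Bleher [Bl]. Chernov and Dolgopyat [CD] proved the weak invariance principle.

The best almost sure result I know of is due to Bálint and Terhesiu [BT]. In our normalisation, they couple $q_n$ with a Brownian motion $B$ of covariance $\Sigma$ so that
$$q_n=\sqrt{\log n}\,B(n)+o(c_n)\quad\text{a.s.}\tag{1}$$
Their main case is
$$c_n^*=\sqrt{2Cn\log n\,\log\log n\,\bigl(1+\log\log n\,\sin^2(\log\log\log n)\bigr)},$$
from which they deduce a generalized law of the iterated logarithm (LIL). More generally they allow $c_n^2=n\log n\,\ell_1(n)$, where $\ell_1$ is slowly varying and bounded by a power of $\log\log n$, and $\sum_k2^kc_{2^k}^{-2}\log\log k<\infty$. This extends i.i.d. results of Einmahl [E] and Einmahl and Li [EL]. Note that the error scale $c_n^*$ exceeds the typical size of $q_n$.

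### New results

For $R>0$, let $\Pi_R$ be the measure on $\mathbb R^d\times(0,\infty)$ given by
$$\int f\,d\Pi_R=\sum_{\mathcal C}a_{\mathcal C}\int_{|s|>R}f(su_{\mathcal C},|s|)\,\frac{ds}{|s|^3}.$$

**Theorem 1.** There are $R>0$ and a finitely supported measure $\rho_0$ on $\mathbb R^d\times(0,\infty)$ such that $\rho=\Pi_R+\rho_0$ is a probability measure with mean $(0,\bar\tau)$ and the following holds. An extension of $(M,\mu)$ carries i.i.d. vectors $(\xi_j,\eta_j)$ of law $\rho$ with
$$\Bigl|q_n-\sum_{j<n}\xi_j\Bigr|+\Bigl|t_n-\sum_{j<n}\eta_j\Bigr|=O(n^{1/3}\log^3n)\quad\text{a.s.}$$
Let $\widehat Q$ be the associated Lévy walk, that is, the linear interpolation of $\widehat Q(\sum_{j<n}\eta_j)=\sum_{j<n}\xi_j$. Then
$$|Q(t)-\widehat Q(t)|=O(t^{1/3}\log^3t)\quad\text{a.s.}$$

**Theorem 2.** Let $(\zeta_j)$ be any sequence of independent random vectors in $\mathbb R^d$, not necessarily identically distributed, on an extension of $(M,\mu)$. Then
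$$\limsup_{n\to\infty} n^{-1/3}\Bigl|q_n-\sum_{j<n}\zeta_j\Bigr|=\infty\quad\text{a.s.}$$

Let $q_n^{(\ell)}$ be the sum $q_n$ with its $\ell$ terms of largest norm removed, ties being broken by index. Thus $q_n^{(0)}=q_n$.

**Theorem 3.** An extension of $(M,\mu)$ carries a Brownian motion $B$ of covariance $\Sigma$ with the following property. Let $\ell\ge0$ and $c_n=\sqrt n\,\psi(n)$, where $\psi>0$ is eventually nondecreasing.

(a) If $\sum_n n^{-1}\psi(n)^{-2\ell-2}<\infty$, then $q_n^{(\ell)}=\sqrt{\log n}\,B(n)+o(c_n)$ a.s.

(b) If the series diverges, then $\limsup|q_n^{(\ell)}|/c_n=\infty$ a.s. Moreover, $\limsup|q_n^{(\ell)}-\sqrt{\log n}\,B(n)|/c_n=\infty$ a.s. under every coupling.

Taking $\ell=0$ shows that, for such sequences, (1) is attainable **if and only if** $\sum c_n^{-2}<\infty$. This includes $c_n^*$: differentiation shows that $c_n^*/\sqrt n$ is eventually increasing, and the series converges by [EL].

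Taking $\ell=1$ gives the error $o(\sqrt n(\log n)^{1/4+\varepsilon})$. The Brownian LIL then shows that removing a single flight restores a LIL with a regular normalisation:
$$\limsup_{n\to\infty}\frac{|q_n^{(1)}|}{\sqrt{2n\log n\,\log\log n}}=\|\Sigma\|^{1/2}\quad\text{a.s.}$$

I do not claim that the power of the logarithm in Theorem 1 is optimal. The lower bound in Theorem 2 concerns the map only.

There are two main ingredients. Proposition 5 bounds the probability that two given flights both exceed $x$ by $O(x^{-3})$. This is sharp; the estimate [CD, (9.6)] used in [BT] gives $O(x^{-9/4})$. Theorem 6 is a general coupling theorem which matches large jumps at exactly the same times.

We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The letter $\theta$ denotes a constant in $(0,1)$.

## 2. Quoted results

**(F1) Corridors** [Bl, SV]. Every sufficiently long flight crosses a corridor from side to side. The angle between the flight and the corridor tends to zero as the length tends to infinity.

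**(F2) Unstable curves** [CM, Chapters 2–4]. Let $\omega^-$ and $\omega^+$ be the angles of the incoming and outgoing velocities. Up to sign, $d\omega^\pm=\mathcal K\,dr\pm d\varphi$. An *unstable curve* is a graph $\varphi(r)$ with $\mathcal K_{\min}\le\varphi'\le\mathcal K_{\max}+1/\tau_{\min}$. Such curves have bounded length.

Where it is smooth, $T$ maps unstable curves to unstable curves and expands their length by a factor $\gtrsim\tau(z)/\cos\varphi(Tz)$. Unstable curves of uniformly bounded curvature have images of uniformly bounded curvature. The rays from one lifted scatterer that are tangent to another form two decreasing curves in $M$, so an unstable curve contains $O(1)$ of them.

**(F3) Growth lemma** ([DZ, Lemma 3.2], with time reversed; see also [CM, Chapter 5]). The *homogeneity strips* are the sets $\{(k+1)^{-2}<\pi/2\mp\varphi\le k^{-2}\}$, $k\ge k_0$, and the remaining central strip. Let $W$ be an unstable curve in one strip, with a fixed bound on its curvature. Then, up to a null set, $T^nW$ splits into unstable curves $W_i$ with
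$$\sum_i\sup_{W_i}|J_{W_i}T^{-n}|\le C,$$
uniformly in $W$ and $n\ge0$. Here $J$ is the Jacobian with respect to arclength.

**(F4) Young tower** [Y1, Y2, C]. Fix a lift of each scatterer. Then $\tau v=\kappa+\chi\circ T-\chi$, where $\kappa\in\mathbb Z^2$ is the cell change and $\chi$, the position on the chosen lift, is Lipschitz. The map $T$ is mixing and has a measure-preserving extension $\pi:(\Delta,f,\nu)\to(M,T,\mu)$. The quotient of $\Delta$ along stable leaves is a tower over a full-branch Gibbs–Markov map, whose return time has exponential tails. Let $\sigma_j(x)$ be the element of the tower partition containing $f^jx$. Then:

- $\kappa\circ\pi$ is a function of $\sigma_0$ ([SV]; see also [MPT, §2]).
- The symbols $\sigma_0,\dots,\sigma_{2m}$ determine $\pi f^mx$ up to $O(\theta^m)$.
- If the return times have gcd 1, probability measures on the quotient base with uniformly Lipschitz densities converge to equilibrium in total variation, uniformly and exponentially fast.

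**(F5) Berbee's lemma** [Be]. For random elements $W,W'$, let $\beta(W,W')$ be the total variation distance between their joint law and the product of their laws. Given $W_1,W_2,\dots$ in Polish spaces, an extension carries independent $W_i^*$, distributed as $W_i$, with
$$\mathbb P(W_i\ne W_i^*)\le\beta\bigl((W_1,\dots,W_{i-1}),W_i\bigr).$$
Also, $|\mathrm{Cov}(f(W),g(W'))|\le4\|f\|_\infty\|g\|_\infty\beta(W,W')$. For a stationary sequence we put $\beta(n)=\beta((X_j)_{j\le0},(X_j)_{j\ge n})$.

**(F6) Zaitsev's theorem** ([Z1]; this form follows by rescaling [Z2, Corollary 1 and §3]). Let $\zeta_1,\dots,\zeta_K$, $K\ge2$, be centred i.i.d. vectors with $|\zeta_i|\le b$ and positive definite covariance $V$. They can be coupled with independent standard Gaussian vectors $\gamma_i$ so that
$$\mathbb P\Bigl(\max_{k\le K}\Bigl|\sum_{i\le k}(\zeta_i-V^{1/2}\gamma_i)\Bigr|>Cb(\log K+t)\Bigr)\le e^{-t}\qquad(t\ge0).$$
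The constant $C$ depends only on the dimension and on a bound for the condition number of $V$.

We also use the standard inequality
$$\|V^{1/2}-V'^{1/2}\|\le\|V-V'\|/(2\sqrt\lambda)\qquad\text{for }V,V'\ge\lambda I.\tag{2}$$
Couplings with a common marginal are glued by regular conditional distributions without further comment.

## 3. Two long flights

Suppose the flight of $z$ crosses a corridor $\mathcal C$ with velocity close to $e\in\{\pm e_{\mathcal C}\}$. Define
$$s(z)=w_{\mathcal C}/|v(z)-e|.$$
For large $R$, let $E_R$ be the set of such $z$ with $s(z)>R$. By (F1), $E_R$ contains all sufficiently long flights.

**Lemma 4.** The following hold for a sufficiently large $R_0$.

(a) For $z\in E_{R_0}$, the pair $(\mathcal C,e)$ is unique and $\tau(z)=s(z)+O(1)$. Both ends of the flight lie on scatterers tangent to the corridor, and
$$\cos\varphi(z)+\cos\varphi(Tz)\lesssim\tau(z)^{-1/2}.$$

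(b) For each $(\mathcal C,e)$, the variable $s$ has density $a_{\mathcal C}s^{-3}$ on $(R_0,\infty)$. In particular, $\mu(\tau>x)\asymp x^{-2}$ for $x\ge1$.

(c) If $z,Tz\in E_{R_0}$, then $\cos\varphi(Tz)\lesssim1/\tau(z)+1/\tau(Tz)$ and $\tau(z)\gtrsim\sqrt{\tau(Tz)}$.

(d) $\mu(|\Phi_0|>x,\ |\Phi_1|>x)\gtrsim x^{-3}$ for large $x$.

*Proof.* (a) Each boundary line of a corridor is tangent to a periodic row of scatterers. A ray leaving the corridor at a small angle $\alpha$ therefore hits a scatterer within bounded distance, at depth $O(\alpha)$ behind the line. Hence $\tau=w_{\mathcal C}/\sin\alpha+O(1)=s+O(1)$.

The velocity determines $e$. Distinct parallel corridors are a positive distance apart, so $\mathcal C$ is unique too. Scatterers not tangent to the line stay a positive distance from it, so the one that is hit is tangent. By positive curvature, its normal at depth $O(\alpha)$ is within $O(\sqrt\alpha)$ of the normal to the line. The same argument applies at the starting point.

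(b) The midline of $\mathcal C$ projects to a closed curve of length $p_{\mathcal C}$ on the torus. Free motion carries $\cos\varphi\,dr\,d\varphi$ to the flux measure $\sin\alpha\,dl\,d\alpha$ on this curve, where $l$ is arclength. There are two crossing directions, and $|v-e|^2=2(1-\cos\alpha)$. So the flights with $|v-e|<\delta$ have $\mu$-measure $p_{\mathcal C}\delta^2/(2\Lambda)$. Put $\delta=w_{\mathcal C}/s$.

(c) The reflection law and (a) give
$$|v(Tz)-v(z)|=2\cos\varphi(Tz)\lesssim\tau(Tz)^{-1/2}.$$
Hence the two flights have the same $e$. Since $|v-e|\asymp1/\tau$ for both, the claims follow from the triangle inequality.

(d) Choose $\mathcal C$ with $u_{\mathcal C}\ne0$, and a point where a scatterer touches its boundary. Consider nearby collision points whose normal is within $\delta/10$ of the corridor's normal. Take outgoing velocities pointing into the corridor at an angle in $[\delta,2\delta]$ with $e_{\mathcal C}$. The incoming angle then lies in $[\delta/2,3\delta]$.

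These points have depth $O(\delta^2)$. The forward and backward rays thus enter the corridor within distance $O(\delta)$, meeting no other scatterer on the way, and then cross it. Both projected flights have length $\gtrsim1/\delta$. The set of these collisions has area $\asymp\delta^2$, and $\cos\varphi\asymp\delta$ on it. Take $\delta=c/x$ with $c$ small. ∎

**Proposition 5.** Uniformly in $j\ne0$ and $1\le y\le x$,
$$\mu(\tau_0>x,\ \tau_j>y)\lesssim x^{-1}y^{-2}.$$

*Proof.* Write $A_x=\{\tau>x\}$. For bounded $y$ the claim follows from Lemma 4(b). By stationarity it suffices to prove, for large $x,y$ in either order, that
$$\mu(A_x\cap T^{-1}A_y)\lesssim\frac1{xy}\Bigl(\frac1x+\frac1y\Bigr),\qquad \mu(A_x\cap T^{-j}A_y)\lesssim(xy)^{-3/2}\quad(j\ge2).\tag{3}$$

On $TA_x$, the angle $\omega^-$ lies in a fixed number of intervals of length $O(1/x)$. On $A_y$, the angle $\omega^+$ lies in a fixed number of intervals of length $O(1/y)$. The map $(r,\varphi)\mapsto(\omega^-,\omega^+)$ has bounded multiplicity and Jacobian of modulus $2\mathcal K$. So $TA_x\cap A_y$ has area $O(1/(xy))$, and Lemma 4(c) gives the first bound in (3).

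For the second bound, let $|\cdot|$ denote arclength and put $\|F\|_u=\sup_W|W\cap F|$, the supremum being over unstable curves. Along such a curve, $\omega^+$ is monotone with derivative $\asymp1$. Hence
$$\|A_y\|_u\lesssim1/y.\tag{4}$$

*Step 1: counting components.* Cut an unstable curve $W$ at the points whose next collision is tangential. This gives components $V_i$ on which $T$ is smooth. The target scatterer is fixed on $V_i$, so $\tau\asymp s_i:=\inf_{V_i}\tau$ there.

By Lemma 4(a), flights of length at most $s$ from a given scatterer reach only $O(s)$ lifted scatterers. By (F2), each of these accounts for $O(1)$ cuts. Since $\tau$ is lower semicontinuous, a cut bounding $V_i$ has $\tau\le s_i+O(1)$. Thus $\#\{i:s_i\le s\}\lesssim s$, and dyadic summation gives
$$\sum_{i:\,s_i\ge s}s_i^{-1-\gamma}\lesssim_\gamma s^{-\gamma}\qquad(\gamma>0,\ s\ge\tau_{\min}).\tag{5}$$

*Step 2: the last iterate.* Let $h_i$ be the supremum of $\cos\varphi$ on $TV_i\cap A_y$, or zero if that set is empty. By (F2) and (4),
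$$|W\cap T^{-1}A_y|\lesssim y^{-1}\sum_ih_i/s_i .$$
We always have $h_i\lesssim y^{-1/2}$. So the $O(1)$ components with $s_i$ below a fixed large constant contribute $O(y^{-1/2})$ to the sum. For any other component with $h_i>0$, Lemma 4(a),(c) give $s_i\gtrsim\sqrt y$ and
$$h_i\lesssim\min(s_i^{-1}+y^{-1},\,s_i^{-1/2})\le s_i^{-1}+y^{-1/2}s_i^{-1/4}.$$
By (5), these components also contribute $O(y^{-1/2})$. Therefore
$$\|T^{-1}A_y\|_u\lesssim y^{-3/2}.\tag{6}$$

*Step 3: the other iterates.* Let $W$ be a level curve of $\omega^-$ on one scatterer. It satisfies $\varphi'=\mathcal K$, so it is an unstable curve of bounded curvature. Cut each $TV_i$ along the homogeneity strips. On the piece in the strip of index $k$, the Jacobian of $T^{-1}$ is $O(s_i^{-1}k^{-2})$; here we assign $k=1$ to the central strip.

By Lemma 4(a), only indices $k\gtrsim s_i^{1/4}$ occur. The suprema of these Jacobians therefore sum to $O(\sum_is_i^{-5/4})=O(1)$. Applying (F3) to each piece gives
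$$|W\cap T^{-n}F|\lesssim\|F\|_u$$
for all Borel sets $F$ and all $n\ge1$. For $n=0$ this is trivial.

Take $F=T^{-1}A_y$ and $n=j-2$. On $TA_x$ we have $\cos\varphi\lesssim x^{-1/2}$, and $\omega^-$ ranges over a set of length $O(1/x)$. Fubini's theorem in the coordinates $(r,\omega^-)$ and (6) give
$$\mu(A_x\cap T^{-j}A_y)=\mu(TA_x\cap T^{-(j-2)}F)\lesssim x^{-1/2}\,x^{-1}\,y^{-3/2}.\qquad∎$$

## 4. A general coupling theorem

Let $(X_j)_{j\in\mathbb Z}$ be a centred stationary sequence in a Euclidean space. Assume:

- **(A1)** $\beta(n)\lesssim\theta^n$.
- **(A2)** $\mathbb P(|X_0|>x)\lesssim x^{-2}$.
- **(A3)** $\mathbb P(|X_0|>x,|X_j|>y)\lesssim x^{-1}y^{-2}$, uniformly in $j\ne0$ and $1\le y\le x$.

We show in §4.1 that $G=\sum_{j\ne0}\mathbb E[X_0X_j^\top]$ then converges absolutely.

**Theorem 6.** Assume (A1)–(A3). Let $Y$ be a centred vector coupled with $X_0$ so that $X_0-Y$ is bounded and
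$$\mathbb E[YY^\top-X_0X_0^\top]=G.\tag{7}$$
Suppose that $\Gamma_x:=\mathbb E[YY^\top;|Y|\le x]\ge c(\log x)I$ for some $c>0$ and all large $x$. Then $(X_j)$ can be coupled with i.i.d. copies $X_j'$ of $Y$ so that
$$\sum_{j<n}(X_j-X_j')=O(n^{1/3}\log^3n)\quad\text{a.s.}$$

Using independent randomisation, attach to each $X_j$ a vector $Y_j$ so that $(X_j,Y_j)$ has the law of $(X_0,Y)$. The joint sequence satisfies (A1). Since $X_j-Y_j$ is bounded, $(Y_j)$ satisfies (A2) and (A3).

The i.i.d. sequence $X'$, with $Y'_j=X'_j$, satisfies all the hypotheses of the theorem with $G=0$ and the same $\Gamma_x$. **The estimates of §§4.1–4.2 therefore apply to both sequences.**

### 4.1 Covariances

Put $X_j^x=X_j1_{\{|Y_j|\le x\}}$ for $1\le x\le\infty$. For finite $x\ge2$, (A2) gives $|\mathbb EX_0^x|\lesssim1/x$ and $\mathbb E|X_0^x|^2\lesssim\log x$. For $j\ne0$ and $u\ge1$,
$$\mathbb E\bigl[|X_0||X_j|;\ u<|Y_0|\le2u,\ |Y_j|\le|Y_0|\bigr]\lesssim u\Bigl(u^{-2}+\int_1^u\min(u^{-2},u^{-1}y^{-2})\,dy\Bigr)\lesssim u^{-1/2}.$$
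Sum over $u=x,2x,4x,\dots$, and do the same with the two indices exchanged. It follows that $C_j(x)=\mathrm{Cov}(X_0^x,X_j^x)$ exists for $x=\infty$ too, and that
$$\|C_j(x)-C_j(\infty)\|\lesssim x^{-1/2}\qquad(j\ne0).\tag{8}$$

Mixing gives $\|C_j(u)\|\lesssim u^2\theta^{|j|}$. Use this for $u\le\theta^{-|j|/4}$, and use (8) above that level. We obtain
$$\sup_{1\le x\le\infty}\|C_j(x)\|\lesssim\theta^{|j|/8}\qquad(j\ne0).\tag{9}$$
So far we have used only (A1)–(A3) and the boundedness of $X_0-Y$. Taking $Y=X_0$ thus proves that $G$ converges absolutely.

By (8) and (9), $\sum_{j\ne0}C_j(x)=G+O(x^{-1/2}\log x)$. By (7), $C_0(x)=\Gamma_x-G+O(1/x)$. Using (9) again, for integers $x\ge2$,
$$\mathrm{Cov}\Bigl(\sum_{j=0}^{x-1}X_j^x\Bigr)=x\Gamma_x+O(\sqrt x\log x).\tag{10}$$
Moreover, any sum of at most $x$ consecutive $X_j^x$ has second moment $O(x\log x)$.

### 4.2 One block

For large $N$, set
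$$L=\log N,\qquad x=\lceil N^{1/3}L\rceil,\qquad g=\lceil A_0L\rceil,$$
where $A_0$ is chosen so that $\beta(g)\le N^{-20}$. Call an index $j$ *big* if $|Y_j|>x$. In the block $\{0,\dots,x-1\}$, let $\mathsf b$ be the number of big indices, and put
$$\bar S=\sum_{j=0}^{x-1}X_j^x,\qquad S^*=\max_{k\le x}\Bigl|\sum_{j=0}^{k-1}X_j^x\Bigr|.$$

**Lemma 7.** For a sufficiently large constant $A_1$:

(a) $\mathbb E\mathsf b\lesssim1/x$ and $\mathbb E[\mathsf b(\mathsf b-1)]\lesssim L/x^2$.

(b) $\mathbb P(S^*>A_1xL)\lesssim N^{-10}$.

(c) $\mathbb E[|\bar S|^2;\mathsf b\ge1]\lesssim L^3$.

*Proof.* (a) The first bound follows from (A2). For the second, use (A3) for pairs at distance less than $g$, and mixing for the others. The total is $O(xg\,x^{-3}+x^2(x^{-4}+\beta(g)))$.

(b) The means contribute $O(1)$. Split the block into residue classes modulo $g$. By (F5), the variables in one class can be replaced by independent copies outside an event of probability $O(N^{-19})$.

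Let $\zeta_i$ be one coordinate of these copies, centred. Then $|\zeta_i|\le3x$ and $\sum_i\mathbb E\zeta_i^2\lesssim x$. For $\lambda=(\log x)/(6x)$,
$$\prod_i\mathbb Ee^{\pm\lambda\zeta_i}\le\exp\Bigl(\tfrac12\lambda^2e^{3\lambda x}\sum_i\mathbb E\zeta_i^2\Bigr)=O(1).$$
By Doob's inequality, some partial sum exceeds $Ax$ in modulus with probability $O(x^{-A/6})$. Take $A$ large and sum over the coordinates and the $g$ classes.

(c) Fix $j$ in the block. Split $\bar S$ into the terms with $i\le j-g$, those with $i\ge j+g$, and the rest. By mixing, each of the first two parts has second moment $O(x^{-2}\cdot xL+x^4\beta(g))$ on the event $\{|Y_j|>x\}$. On that event $X_j^x=0$, and for $i\ne j$ condition (A3) gives
$$\mathbb E[|X_i^x|^2;|Y_j|>x]\lesssim x^{-2}+\int_1^xy\,x^{-1}y^{-2}\,dy\lesssim L/x.$$
By Cauchy–Schwarz, the third part contributes $O(g^2L/x)$. Hence $\mathbb E[|\bar S|^2;|Y_j|>x]\lesssim L^3/x$. Sum over $j$. ∎

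Call the block *quiet* on the event $\Omega_0=\{\mathsf b=0,\ S^*\le A_1xL\}$. Lemma 7 and the bound $|\bar S|\le2x^2$ give $\mathbb P(\Omega_0^c)\lesssim1/x$ and $\mathbb E[|\bar S|^2;\Omega_0^c]\lesssim L^3$. Together with $\mathbb E\bar S=O(1)$ and (10), this yields
$$m:=\mathbb E[\bar S\mid\Omega_0]=O(1),\qquad V:=\mathrm{Cov}(\bar S\mid\Omega_0)=x\Gamma_x+O(\sqrt xL).\tag{11}$$
In particular, all eigenvalues of $V$ are $\asymp xL$.

Decompose the full block sum as $J+Z+D$, where
$$J=\sum_{j\text{ big}}Y_j,\qquad Z=(\bar S-m)1_{\Omega_0},\qquad D=m1_{\Omega_0}+\bar S1_{\Omega_0^c}+\sum_{j\text{ big}}(X_j-Y_j).$$
Both the block sum and $Z$ are centred. Hence
$$\mathbb ED=-x\,\mathbb E[Y;|Y|>x],\qquad\mathbb E|D|^2\lesssim L^3.\tag{12}$$
Note that $\mathbb ED$ is exactly the same for $X$ and $X'$.

Finally, define the *mark* of the block. It is $0$ if the block is quiet, $(j,Y_j)$ if $j$ is its only big index, and $\dagger$ otherwise. Lemma 7 gives $\mathbb P(\dagger)\lesssim L/x^2$.

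On the set of pairs $(j,y)$, stationarity shows that the law of the mark is dominated by counting measure times the law of $Y$ restricted to $\{|y|>x\}$. This dominating measure is the same for $X$ and $X'$. The missing mass is
$$\mathbb E\mathsf b-\mathbb P(\mathsf b=1)\le\mathbb E[\mathsf b(\mathsf b-1)]\lesssim L/x^2.$$
Consequently, the marks of $X$ and $X'$ can be coupled so that
$$\mathbb P(\text{the marks differ, or one of them is }\dagger)\lesssim L/x^2.\tag{13}$$

### 4.3 Coupling up to time $N$

**Lemma 8.** There is a coupling with
$$\mathbb P\Bigl(\max_{n\le N}\Bigl|\sum_{j<n}(X_j-X_j')\Bigr|>CN^{1/3}L^3\Bigr)\lesssim L^{-2}.$$

*Proof.* Cover $[0,N)$ by $K=\lceil N/(x+g)\rceil$ blocks of length $x$, each followed by a gap of length $g$. Our choice of $x$ gives
$$K\asymp x^2/L^3.$$
By (F5), the blocks of $X$ agree with i.i.d. copies outside an event of probability $O(N^{-19})$. We couple these copies with the blocks of $X'$ as follows. Primes refer to $X'$.

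1. Sample $K$ independent pairs of marks, each coupled as in (13).
2. Independently, sample a list of $K$ i.i.d. blocks of $X$ conditioned to be quiet, and such a list for $X'$. Using (F6), couple the centred block sums of both lists to the same Gaussian vectors $\gamma_1,\dots,\gamma_K$.
3. For each process, fill the successive positions with mark $0$ by the successive blocks of its list. Fill every other position independently from the conditional law given its mark.

Each list is independent of the marks, so each process receives i.i.d. blocks with the correct law. Extend the coupling to the full sequences. Each of the following statements fails with probability $O(L^{-2})$.

*Big terms.* Since $KL/x^2\asymp L^{-2}$, all pairs of marks agree and none is $\dagger$. Since $Kg/x^2\asymp L^{-2}$, no gap contains a big index. So the two processes have the same big indices, with the same values of $Y$ there. In particular, $J_i=J_i'$ for every block $i$.

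*The terms $Z_i$.* The quiet positions agree, so the two lists are used up at the same pace. The centred sums in each list are bounded by $O(xL)$. By (F6) with $t=L$, their partial sums are within $O(xL^2)$ of $V^{1/2}\sum\gamma_i$ and $V'^{1/2}\sum\gamma_i$ respectively.

By (11) and (2), $\|V^{1/2}-V'^{1/2}\|\lesssim\sqrt L$. By Kolmogorov's inequality, all partial sums of the $\gamma_i$ have norm at most $L\sqrt K$. Hence
$$\max_{k\le K}\Bigl|\sum_{i\le k}(Z_i-Z_i')\Bigr|\lesssim xL^2+L^{3/2}\sqrt K\lesssim xL^2.$$

*The terms $D_i$.* By (12), the i.i.d. sequences $(D_i)$ and $(D_i')$ have the same mean, and each has total variance $O(KL^3)=O(x^2)$. Kolmogorov's inequality, applied to each separately, gives $\max_k|\sum_{i\le k}(D_i-D_i')|\le2xL$.

*Gaps.* The means of the $X_j^x$ in the gaps total $O(Kg/x)=O(x)$. The gap indices form $g$ arithmetic progressions of $K$ terms, with step $x+g$. By (F5) and Doob's inequality, the maximal centred partial sum along one progression has $L^2$ norm $O(\sqrt{KL})=O(x/L)$. The exceptional event in (F5) is negligible here, because the sum is bounded by $O(xK)$. By Minkowski's and Chebyshev's inequalities, all partial sums over gap indices are $O(xL)$. The same holds for $X'$.

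*An incomplete last block.* By Lemma 7(b), all truncated partial sums within all blocks are $O(xL)$. A block contains at most one big term. It occurs at the same index for both processes, and its two values differ by $O(1)$.

The total error is $O(xL^2)=O(N^{1/3}L^3)$. ∎

*Proof of Theorem 6.* For large $k$, remove the last $k$ indices from $[2^k,2^{k+1})$. Since $\sum_k\beta(k)<\infty$, (F5) gives independent copies of the remaining pieces of $X$, which a.s. equal the originals for all large $k$.

Apply Lemma 8 independently to these copies. Fill the omitted indices of $X'$ with fresh independent copies of $Y$. Then $X'$ is i.i.d. The failure probabilities are $O(k^{-2})$, hence summable.

By Markov's inequality, the sum of $|X_j|+|X_j'|$ over the $k$ removed indices exceeds $2^{k/4}$ with probability $O(k2^{-k/4})$. By Borel–Cantelli, the error accumulated in $[2^k,2^{k+1})$ is a.s. $O(2^{k/3}k^3)$. Summing over $k\le\log_2n$ finishes the proof. ∎

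## 5. Proof of Theorem 1

The flight times are not functions of finitely many tower symbols. To obtain (A1) we add a bounded random coboundary. Let $U_j$ be i.i.d. uniform on $[0,1]$ and independent of the billiard. Put $\kappa_j=\kappa\circ T^j$ and
$$\widetilde X_j=(\mathrm{pr}\,\kappa_j,\ \tau_j+U_{j+1}-U_j),\qquad X_j=\widetilde X_j-(0,\bar\tau).$$
Then $\sum_{j<n}\widetilde X_j=(q_n,t_n)+O(1)$. By time reversal, $X_j$ is centred. Since $|X_j|\lesssim1+\tau_j$, Lemma 4(b) and Proposition 5 give (A2) and (A3).

**Lemma 9.** The sequence $(X_j)$ satisfies (A1).

*Proof.* Let $p$ be the gcd of the tower return times. Work on the natural extension of the tower, conditioned on the level at time $0$ being divisible by $p$. The projection of this measure to $M$ is $T^p$-invariant and absolutely continuous with respect to $\mu$. As $T$ is mixing, it equals $\mu$. Also, $f^p$ restricted to these levels is a tower with gcd 1.

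Condition on any finite string of symbols ending at time $k$. The next visit to the base occurs at a time $k+s$ determined by $\sigma_k$. By the Gibbs–Markov property, the conditional law on the quotient base at that time has a uniformly Lipschitz density.

By (F4), the conditional law of $(\sigma_j)_{j\ge k+n}$ is therefore within $\min(1,C\theta^{n-s})$ of its unconditional law. The variable $s$ has exponential tails, uniformly in $k$. Average, and let the length of the string tend to infinity. After enlarging $\theta$, we get
$$\sup_k\beta\bigl((\sigma_j)_{j\le k},(\sigma_j)_{j\ge k+n}\bigr)\lesssim\theta^n.\tag{14}$$

We have $\tau=|\kappa+\chi\circ T-\chi|$. By (F4), the symbols $\sigma_{j-i},\dots,\sigma_{j+i}$ thus determine $\tau_j$ up to $O(\theta^i)$. Fix $m\ge1$ and write $\tau_j=\tau_j'+\epsilon_j$, where:

- for $j\le0$, $\tau_j'$ depends only on $(\sigma_i)_{i\le m}$, and $|\epsilon_j|\lesssim\theta^{m-j}$;
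- for $j\ge3m$, $\tau_j'$ depends only on $(\sigma_i)_{i\ge2m}$, and $|\epsilon_j|\lesssim\theta^{j-2m}$.

Define
$$U_j'=U_j+\sum_{i<j}\epsilon_i\quad(j\le1),\qquad U_j'=U_j-\sum_{i\ge j}\epsilon_i\quad(j\ge3m).$$
For $j\le0$ and for $j\ge3m$, we then have $\tau_j+U_{j+1}-U_j=\tau_j'+U_{j+1}'-U_j'$.

Given the orbit, the $U_j'$ are independent shifted uniform variables, and the absolute shifts sum to $O(\theta^m)$. Replacing $U'$ by $U$ therefore changes the joint law of $(X_j)_{j\le0}$ and $(X_j)_{j\ge3m}$ by $O(\theta^m)$ in total variation.

After this replacement, the first family depends only on $(\sigma_i)_{i\le m}$ and $(U_i)_{i\le1}$. The second depends only on $(\sigma_i)_{i\ge2m}$ and $(U_i)_{i\ge3m}$. By (14), $\beta(3m)\lesssim\theta^m$. ∎

**The step law.** On $E_{R_0}$, put $Y^0=(s\,\mathrm{pr}\,e,\ s)$. By Lemma 4, $Y^0-\widetilde X_0$ is bounded there, and $Y^0$ carries $\mu|_{E_R}$ to $\Pi_R$ for $R\ge R_0$. We seek a measure $\rho_0$ of mass $\mu(E_R^c)$ such that
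$$\int y\,d\rho_0=(0,\bar\tau)-\mathbb E[Y^0;E_R],$$
$$\int yy^\top d\rho_0=G+\mathbb E[\widetilde X_0\widetilde X_0^\top;E_R^c]+\mathbb E[\widetilde X_0\widetilde X_0^\top-Y^0Y^{0\top};E_R].$$
As $R\to\infty$, the mass tends to $1$ and the required first moment tends to $(0,\bar\tau)$. By Lemma 4(b), the required second moment is
$$2\widehat\Sigma\log R+O(1),\qquad\text{where }\widehat\Sigma=\mathrm{diag}\Bigl(\Sigma,\sum_{\mathcal C}a_{\mathcal C}\Bigr)>0.$$
So for large $R$, the normalised measure is required to have a given positive definite covariance, and a given mean whose last coordinate $a$ is positive.

Such a finitely supported law on $\mathbb R^d\times(0,\infty)$ exists. If $b$ is the required variance of the last coordinate, let that coordinate take the two values $a/2$ and $a+2b/a$, with mean $a$. Its variance is then $b$. Let the other coordinates be the affine function of it that has the required mean and cross-covariance, plus an independent, centred, finitely supported vector whose covariance is the Schur complement.

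Fix such $R$ and $\rho_0$. Let $\widetilde Y=Y^0$ on $E_R$. Off $E_R$, sample $\widetilde Y$ independently from the normalised $\rho_0$. Then $\widetilde Y$ has law $\rho$. The vector $Y=\widetilde Y-(0,\bar\tau)$ is centred, $Y-X_0$ is bounded, and (7) holds by construction. Also $\Gamma_x=2\widehat\Sigma\log x+O(1)$. Theorem 6 now gives the first assertion of Theorem 1.

**The flow.** The ratio $|\xi_j|/\eta_j$ is bounded, so $\widehat Q$ is Lipschitz. For $t=t_n+u\tau_n$ with $0\le u\le1$, put $t'=\sum_{j<n}\eta_j+u\eta_n$. By the first assertion and convexity,
$$|t-t'|+|Q(t)-\widehat Q(t')|=O(n^{1/3}\log^3n).$$
Since $n\le t/\tau_{\min}$, the second assertion follows. ∎

## 6. Proof of Theorem 2

Write $k_n=\mathrm{pr}\,\kappa_n=\Phi_n+O(1)$. Suppose the theorem fails. Then there is a constant $A>0$ such that, with $b_n=An^{1/3}$, the event
$$E=\{|k_n-\zeta_n|\le b_n\text{ for all large }n\}$$
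has positive probability. Put $p_n=\mathbb P(|\zeta_n|>2b_n)$.

*The independent sequence has finitely many consecutive pairs of large steps.* For any set $I$ of indices,
$$\sum_{n\in I}n^{-2/3}<\infty\quad\Longrightarrow\quad\sum_{n\in I}p_n<\infty.\tag{15}$$
Indeed, by the tail bound and Borel–Cantelli, a.s. $|k_n|\le b_n$ for all large $n\in I$. On $E$ this gives $|\zeta_n|\le2b_n$ for all large $n\in I$. Since $\mathbb P(E)>0$, the second Borel–Cantelli lemma gives (15).

Let $I_0=\{n:p_n>n^{-3/5}\}$, and suppose that $\sum_{I_0}p_n=\infty$. In each dyadic interval, keep all of $I_0$ if its $p$-sum is at most $2$. Otherwise keep a subset with $p$-sum in $[1,2]$. The resulting set $I$ has $\sum_Ip_n=\infty$, whereas
$$\sum_In^{-2/3}\le\sum_Ip_nn^{-1/15}<\infty.$$
This contradicts (15). Consequently,
$$\sum_np_np_{n+1}\le2\sum_{I_0}p_n+\sum_nn^{-6/5}<\infty.$$
So a.s. only finitely many $n$ satisfy both $|\zeta_n|>2b_n$ and $|\zeta_{n+1}|>2b_{n+1}$.

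*The billiard has infinitely many.* Let $F_n=\{\min(|k_n|,|k_{n+1}|)>3b_{n+1}\}$. Lemma 4(d) gives $\mu(F_n)\gtrsim1/n$. Take $n_i=\lfloor A'i\log i\rfloor$. For large $A'$, Lemma 9 makes $\beta(n_{i+1}-n_i-1)$ summable. By (F5), the indicators of the $F_{n_i}$ a.s. agree eventually with independent copies. Since $\sum_i1/n_i=\infty$, infinitely many $F_{n_i}$ occur a.s.

The two conclusions are incompatible on $E$. ∎

## 7. Proof of Theorem 3

Take the coupling of Theorem 1. Its error, and hence also $\max_{j<n}|\Phi_j-\xi_j|$, is $o(\sqrt n)$ and so $o(c_n)$. The vector $\xi_0$ is centred, and for large $x$,
$$\mathbb P(|\xi_0|>x)\asymp x^{-2},\qquad\mathbb E[\xi_0\xi_0^\top;|\xi_0|\le x]=2\Sigma\log x+O(1).$$
The rest is an i.i.d. truncation argument in the spirit of [E]. The idea of restoring a LIL by deleting extreme terms goes back to Feller [F].

**Step 1: the Gaussian part.** Let $I_k=[2^k,2^{k+1})$. Call $j\in I_k$ *small* if $|\xi_j|\le2^{k/2}/k$, *large* if $|\xi_j|>2^{k/2}$, and *medium* otherwise. The means of the small and medium parts together total $O(2^{k/2})$ over $I_k$, so we may centre both parts.

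The centred medium terms are bounded by $O(2^{k/2})$ and have total variance $O(2^k\log k)$. By Bernstein's maximal inequality, their partial sums in $I_k$ exceed $A2^{k/2}\log k$ with probability $O(k^{-2})$ if $A$ is large.

The centred small terms have covariance $V_k=(k\log2)\Sigma+O(\log k)$. Apply (F6) with $t=k$, independently for each large $k$. Their partial sums in $I_k$ are then a.s. within $O(2^{k/2})$ of $V_k^{1/2}\sum\gamma_j$.

Let $B$ be a Brownian motion with unit increments $\Sigma^{1/2}\gamma_j$. For $n\in I_K$ and large $k\le K$, inequality (2) gives
$$\|V_k^{1/2}-\sqrt{\log n}\,\Sigma^{1/2}\|\lesssim\frac{\log k}{\sqrt k}+\frac{K-k+1}{\sqrt K}.$$
Also $\sup_{t\le2^{k+1}}|B(t)|=O(\sqrt{2^k\log k})$ a.s. Summing over $k\le K$, we obtain
$$\sum_{j<n}\xi_j=\sqrt{\log n}\,B(n)+\sum_{j<n,\ j\text{ large}}\xi_j+O(\sqrt n\log\log n)\quad\text{a.s.}\tag{16}$$

**Step 2: part (a).** The hypothesis means that $\sum_K\psi(2^K)^{-2\ell-2}<\infty$. By monotonicity, $\psi(2^K)\gtrsim K^{2\delta}$, where $\delta=1/(4\ell+4)$. Fix $\varepsilon>0$ and put $h_K=2^{K/2}K^\delta$.

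Among $N$ independent events of probability $p$, at least $s$ occur with probability at most $(Np)^s/s!$. Hence, by Borel–Cantelli, the following hold a.s. for all large $K$:

1. $I_K$ contains at most $\log K$ large indices, and $|\xi_j|\le K2^{K/2}$ on $I_K$.
2. At most $4\ell+4$ indices $j<2^{K+1}$ have $|\xi_j|>h_K$.
3. At most $\ell$ indices $j<2^{K+1}$ have $|\xi_j|>\varepsilon c_{2^K}$.

Let $n\in I_K$. By item 1, the large terms of norm at most $h_K$ contribute
$$O\Bigl(1+\log K\sum_{k\le K}\min(h_K,K2^{k/2})\Bigr)=O(h_K\log^2K)=o(c_n).$$
By item 2, those with norm in $(h_K,\varepsilon c_n]$ contribute at most $(4\ell+4)\varepsilon c_n$. The remaining large terms are indexed by $H=\{j<n:|\xi_j|>\varepsilon c_n\}$. By item 3, $|H|\le\ell$.

Let $H'$ be the set of the $\ell$ indices removed in $q_n^{(\ell)}$. If $j\in H'\setminus H$, then $|\xi_j|\le\varepsilon c_n$. If $j\in H\setminus H'$, then there is some $i\in H'\setminus H$. Since $|\Phi_j|\le|\Phi_i|$, we get $|\xi_j|\le\varepsilon c_n+o(c_n)$. Thus
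$$\Bigl|\sum_{j\in H}\xi_j-\sum_{j\in H'}\Phi_j\Bigr|\le2\ell\varepsilon c_n+o(c_n).$$
Together with (16) and Theorem 1, this gives
$$\limsup_{n\to\infty}\frac{|q_n^{(\ell)}-\sqrt{\log n}\,B(n)|}{c_n}\le(6\ell+4)\varepsilon.$$
Let $\varepsilon\to0$ along a sequence.

**Step 3: part (b).** Fix $A>0$. Consider the events that $I_k$ contains at least $\ell+1$ indices with $|\xi_j|>2Ac_{2^{k+1}}$. They are independent, and for large $k$ their probabilities are $\gtrsim_A\psi(2^{k+1})^{-2\ell-2}$. So infinitely many occur a.s.

For a large such $k$, let $n\le2^{k+1}$ be the first time at which $\ell+1$ of $\Phi_0,\dots,\Phi_{n-1}$ have norm above $Ac_{2^{k+1}}$. At that time one of these terms enters the trimmed sum, so
$$|q_n^{(\ell)}-q_{n-1}^{(\ell)}|>Ac_n.$$
These times $n$ tend to infinity with $k$. Since $A$ is arbitrary, $\limsup|q_n^{(\ell)}-q_{n-1}^{(\ell)}|/c_n=\infty$ a.s. This is a statement about the billiard alone.

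The increments of $\sqrt{\log n}\,B(n)$ are a.s. $O(\log n)=o(c_n)$, under any coupling. Both assertions of (b) follow. ∎
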